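# A short proof of the Mountford–Tarrès theorem on Brownian polymers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durrett and Rogers conjectured, and Mountford and Tarrès proved, that the Brownian polymer with interaction $x/(1+|x|^{1+\beta})$, $0<\beta<1$, satisfies $X_t/t^{2/(1+\beta)}\to\pm c_0$, each sign having probability $1/2$. We give a short, self-contained proof that applies to a general class of repulsive interactions. Its main probabilistic step is that a Brownian motion stays above a fixed parabola with positive probability.

## 1. Introduction

Let $B$ be a standard one-dimensional Brownian motion with its usual augmented filtration $(\mathcal F_t)$, and consider

$$X_t=B_t+\int_0^t ds\int_0^s f(X_s-X_u)\,du. \tag{1}$$

We assume that $f$ is odd and $C^1$, and that for some $0<\beta<1$ and $\ell>0$:

- **(H1)** $f>0$ on $(0,\infty)$ and $f'(0)>0$;
- **(H2)** $f(x)\sim \ell x^{-\beta}$ and $f'(x)=O(x^{-\beta})$ as $x\to\infty$.

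Then $f$ is bounded and Lipschitz, so Picard iteration gives a unique solution of (1), and this solution is adapted. Since $f$ is odd, replacing $B$ by $-B$ replaces $X$ by $-X$. Define $\alpha\in(1,2)$ and $c_0>0$ by

$$\alpha=\frac{2}{1+\beta},\qquad \alpha c_0^{1+\beta}=\ell\int_0^1\frac{du}{(1-u^\alpha)^\beta}.$$

**Theorem.** *Almost surely, $X_t/t^\alpha$ converges to $c_0$ or to $-c_0$. Each limit has probability $1/2$.*

The function $f_\beta(x)=x/(1+|x|^{1+\beta})$ has derivative $(1-\beta|x|^{1+\beta})/(1+|x|^{1+\beta})^2$, so it satisfies the hypotheses with $\ell=1$. The theorem therefore contains [MT, Theorem 1], which is Conjecture 3 of [DR].

### Previous results

Durrett and Rogers [DR] introduced the model. For bounded, Lipschitz, eventually decreasing $f$ with $f(x)\sim\ell x^{-\beta}$, they proved $\limsup X_t/t^\alpha\le c_0$. They proved convergence to $c_0$ when, in addition, $f\ge0$ on all of $\mathbb R$ and $f(0)>0$.

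Mountford and Tarrès [MT] proved the theorem for $f=f_\beta$. Theirs is the only proof I know of; the later paper [TTV] concerns a different regime, with stationary initial conditions. The proof in [MT] has four stages.

1. The path is unbounded. This uses a sign-change lemma for the drift, a Girsanov comparison with a diffusion whose drift is frozen, and an induction over growing intervals.
2. The particle infinitely often makes a fast unit step beyond its running maximum. This uses local times and a product of exit estimates.
3. One late fast step forces all later steps to be fast.
4. The limit is identified by quoting the upper bound of [DR] and adapting the proof of their lower bound.

### What is new

The main simplification is that **unboundedness needs no separate proof**. We show that the particle can make a fast step, with probability bounded below, even when it is slightly behind its earlier positions and its drift points moderately backwards (Lemma 4). The proof is one rescaling and one pathwise comparison. With these two tolerances, suitable starting times exist for an elementary reason on every path that does not tend to $-\infty$ (Lemma 3). These two lemmas replace stages 1 and 2.

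Stages 3 and 4 are done by short first-contact arguments (Lemmas 2 and 1). No result of [DR] or [MT] is used, nor any stochastic calculus, local time or change of measure. The extension from $f_\beta$ to the class (H1)–(H2) also appears to be new.

Several ideas come from the earlier work. The curves $ct^\alpha$ and the upper bound in Lemma 1 are from [DR], and the lower bound is a variant of their theorem for $f\ge0$. From [MT] I take the exponential weight that makes the drift monotone near the maximum, the use of a length scale adapted to the past, and the principle that a fast step sustains itself.

## 2. Notation and a bound on the noise

Put $M=\sup|f|$, $\psi(z)=(1+|z|)^{-\beta}$ and $\gamma=(\alpha-1)/3$. Note that $1-\alpha\beta=\alpha-1=3\gamma$. Define

$$g_t(x)=\int_0^t f(x-X_s)\,ds,\qquad G_t=g_t(X_t),\qquad K_t=\int_0^t\psi(X_t-X_s)\,ds,$$

$$N_t(y)=\operatorname{Leb}\{s\in[0,t]:X_s>X_t+y\}.$$

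Thus $X_t=B_t+\int_0^tG_s\,ds$, and $G$ and $K$ are continuous. The quantity $N_t(y)$ is the time spent so far above the level $X_t+y$.

Let

$$\varepsilon_t=\sup\{|B_u-B_v|:\ u,v\in[0,t],\ |u-v|\le t^{-\gamma}\}.$$

Then $\varepsilon_t\to0$ almost surely. Indeed, fix $\eta>0$ and cover $[0,n+1]$ by $O(n^{1+\gamma})$ consecutive intervals of length $n^{-\gamma}$. The probability that on one of them $B$ moves more than $\eta$ from its initial value is $O(n^{1+\gamma}e^{-\eta^2n^\gamma/2})$. By Borel–Cantelli, $\limsup\varepsilon_t\le3\eta$.

We work on the event $\{\varepsilon_t\to0\}$. Lemmas 1–3 are deterministic statements on this event, and in them "large" may depend on the path.

Cutting $[s,t]$ into pieces of length at most $t^{-\gamma}$ gives

$$|B_t-B_s|\le\varepsilon_t\bigl(1+t^\gamma(t-s)\bigr),\qquad 0\le s\le t. \tag{2}$$

By concavity, $\int_s^tu^\gamma du\ge\frac12t^\gamma(t-s)$. Hence, for large $t$, all $s\le t$ and either choice of sign,

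$$\pm G_u\ge u^\gamma\ \text{ for all }u\in(s,t)\quad\Longrightarrow\quad \pm(X_t-X_s)\ge2(t-s)-\varepsilon_t. \tag{3}$$

## 3. A particle that gets ahead of its past escapes

**Lemma 1.**

(i) $\limsup_{t\to\infty}|X_t|/t^\alpha\le c_0$.

(ii) *If $\sup_tN_t(-1)<\infty$, then $X_t/t^\alpha\to c_0$.*

*Proof.* Fix $c>0$. The function $Y_t=X_t-B_t-ct^\alpha$ is $C^1$, with $Y_t'=G_t-c\alpha t^{\alpha-1}$. For given $t$, put

$$d_s=c(t^\alpha-s^\alpha)\ge ct^{\alpha-1}(t-s).$$

As $t\to\infty$, uniformly in $s\in[0,t-1]$, we have $d_s\to\infty$ and, by (2),

$$X_t-X_s=Y_t-Y_s+(1+o(1))\,d_s. \tag{4}$$

The substitution $s=tu$ and the definition of $c_0$ give

$$I_t:=\int_0^{t-1}\ell d_s^{-\beta}\,ds\sim(c_0/c)^{1+\beta}\,c\alpha t^{\alpha-1}. \tag{5}$$

(i) Let $c>c_0$, and suppose $Y$ is unbounded above. Then there are arbitrarily large $t$ with $Y_t=\max_{[0,t]}Y$. At such times $Y'_t\ge0$, and (4) gives $X_t-X_s\ge(1+o(1))d_s$ for $s\le t-1$. By (H2),

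$$c\alpha t^{\alpha-1}\le G_t\le(1+o(1))I_t+M,$$

which contradicts (5). So $Y$ is bounded above. Since $B_t=o(t^\alpha)$ by (2), we get $\limsup X_t/t^\alpha\le c$. Now let $c\downarrow c_0$, and apply the same argument to $-X$.

(ii) Let $c<c_0$, and suppose $Y$ is unbounded below. Then there are arbitrarily large $t$ with $Y_t=\min_{[0,t]}Y$. At such times $Y_t'\le0$. By (4) and the hypothesis,

$$1\le X_t-X_s\le(1+o(1))\,d_s$$

for all $s\le t-1$ outside a set of bounded measure. By (H1) and (H2), $\min_{[1,x]}f\sim\ell x^{-\beta}$ as $x\to\infty$. So $f(X_t-X_s)\ge(1+o(1))\ell d_s^{-\beta}$ for these $s$. The remaining $s$ contribute $O(1)$ to both $G_t$ and $I_t$. Hence

$$c\alpha t^{\alpha-1}\ge G_t\ge(1+o(1))I_t-O(1),$$

which again contradicts (5). Thus $\liminf X_t/t^\alpha\ge c$. Let $c\uparrow c_0$ and use (i). ∎

By (i), for large $t$ we have $|X_t-X_s|\le3c_0t^\alpha$ for all $s\le t$. Put $\mu_t=\min_{[1,3c_0t^\alpha]}f\le M$. Then

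$$K_t\ge t\,\psi(3c_0t^\alpha),\qquad G_t\ge\bigl(t-N_t(-1)\bigr)\mu_t-MN_t(-1).$$

Both $t\,\psi(3c_0t^\alpha)$ and $t\mu_t$ are of order $t^{1-\alpha\beta}=t^{3\gamma}$. Therefore, for large $t$,

$$K_t\ge t^{2\gamma},\qquad G_t\ge t^{2\gamma}-2MN_t(-1). \tag{6}$$

Call $S$ a **lead time** if $N_S(-2)\le S^\gamma+1$. At such a time the particle is at least two units ahead of almost all of its past.

**Lemma 2.** *If there are arbitrarily large lead times, then $X_t/t^\alpha\to c_0$.*

*Proof.* Take a lead time $S$ so large that, for all $t\ge S$, (3) and (6) hold, $\varepsilon_t\le1$, and $t^{2\gamma}-2M(t^\gamma+2)>t^\gamma$.

Let $t\ge S$ be such that $G_u\ge u^\gamma$ on $(S,t)$; we allow $t=S$. By (3), $X_t\ge X_S-1$, and $X_s\le X_t-1$ whenever $S\le s\le t-1$. Hence

$$N_t(-1)\le N_S(-2)+1\le S^\gamma+2, \tag{7}$$

and (6) gives $G_t>t^\gamma$.

So there is no first time $t\ge S$ with $G_t\le t^\gamma$. By continuity, there is no such time at all. Thus (7) holds for every $t\ge S$, and Lemma 1(ii) applies. ∎

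## 4. Getting ahead

We need one property of $f$. The ratio $f'/f$ is continuous on $(0,\infty)$, positive near $0$ and bounded near $\infty$. So we can fix $\lambda>0$ such that $h:=f'+\lambda f\ge f$ on $(0,\infty)$. Since $h(0)>0$, we can also fix $\delta\in(0,1)$ such that $h>0$ on $[-2\delta,\infty)$.

By (H2), $h/\psi$ is bounded on $\mathbb R$, and is bounded below by a positive constant on $[-2\delta,\infty)$. Moreover $\partial_y[e^{\lambda y}f(z+y)]=e^{\lambda y}h(z+y)$, and $\psi(z+y)/\psi(z)\in[\frac14,4]$ for $|y|\le3$. Hence there is a constant $C\ge1$ such that, for all $z\in\mathbb R$ and $y\in[-\delta,3]$,

$$C^{-1}\psi(z)-2C\,\mathbf 1_{\{z<-\delta\}}\ \le\ \partial_y\bigl[e^{\lambda y}f(z+y)\bigr]\ \le\ C\psi(z). \tag{8}$$

Call $t$ a **ready time** if

$$N_t(\delta)\le t^\gamma,\qquad G_t\ge-t^\gamma,\qquad K_t\ge t^{2\gamma}.$$

**Lemma 3.** *If $\limsup_{t\to\infty}X_t>-\infty$, then there are arbitrarily large ready times.*

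*Proof.* Let $b=\limsup X_t$. There are times $t_n\to\infty$ and a finite $m$ such that $X_{t_n}$ is bounded below and $N_{t_n}(\delta/2)\le m$. If $b=\infty$, take the hitting times of the positive integers. If $b$ is finite, choose $m$ with $X\le b+\delta/4$ on $[m,\infty)$, and choose $t_n$ with $X_{t_n}\ge b-\delta/4$.

Let $s_n$ be the last time $s\in[0,t_n]$ with $G_s\ge-s^\gamma$. It exists because $G$ is continuous and $G_0=0$. By (3), for large $n$,

$$X_{s_n}\ge X_{t_n}+2(t_n-s_n)-\delta/2.$$

This forces $s_n\to\infty$, since otherwise along a subsequence the left side would be bounded and the right side would tend to $\infty$. It also gives $N_{s_n}(\delta)\le N_{t_n}(\delta/2)\le m$. Together with (6), this shows that $s_n$ is ready for large $n$. ∎

At a ready time $T$, inequality (8) shows that the particle is, at worst, within distance of order $K_T^{-1/2}$ of a region where the drift pushes it to the right. On that length scale, all the constants are independent of the past. This is the idea of the last lemma.

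**Lemma 4.** *Almost surely, if there are arbitrarily large ready times, then there are arbitrarily large lead times.*

*Proof.* Let $T$ be a ready time with $T^\gamma\ge\max(4C^2,1/\delta)$, and put $k=\sqrt{K_T}\ge T^\gamma$.

*Step 1: a linear lower bound for the drift.* Let $\phi(y)=e^{\lambda y}g_T(X_T+y)$. Put $z=X_T-X_s$ in (8) and integrate over $s\in[0,T]$. Since $N_T(\delta)\le k$ and $k\ge4C^2$, we get

$$\frac{k^2}{2C}\le\phi'(y)\le Ck^2,\qquad -\delta\le y\le3.$$

We have $\phi(0)=G_T\ge-k$, so the upper bound gives $\phi(-1/k)\ge-(C+1)k$. The lower bound then gives

$$k^{-1}\phi(y)\ge\frac{1+ky}{2C}-(C+1),\qquad -1/k\le y\le3.$$

Also $|g_t-g_T|\le M$ for $t\in[T,T+1]$. With the deterministic constants $a=e^{-3\lambda}/(2C)$ and $A=e^\lambda(C+1)+M$, we obtain

$$k^{-1}g_t(X_T+y)\ge a(1+ky)-A,\qquad T\le t\le T+1,\quad -1/k\le y\le3. \tag{9}$$

*Step 2: rescaling and comparison.* Set

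$$Z_r=1+k\,(X_{T+r/k^2}-X_T),\qquad W_r=k\,(B_{T+r/k^2}-B_T),$$

so that

$$Z_r=1+W_r+\int_0^rk^{-1}G_{T+v/k^2}\,dv.$$

We claim that $[T,T+1]$ contains a lead time if

$$1+W_r>(A+1)r-\tfrac12ar^2\qquad\text{for all }r\ge0. \tag{10}$$

Assume (10), and suppose that $X<X_T+3$ throughout $[T,T+1]$. Then $Z_0=1$ and $Z_{k^2}<1+3k<k^2$, because $k\ge4$. So there is a first $r\in(0,k^2)$ with $Z_r=r$. For $v\le r$ we have $0\le v\le Z_v\le1+3k$, so (9) applies and gives $k^{-1}G_{T+v/k^2}\ge aZ_v-A\ge av-A$. Therefore

$$r=Z_r\ge1+W_r+\tfrac12ar^2-Ar>r,$$

a contradiction.

Hence $X_S=X_T+3$ for some $S\in[T,T+1]$. Since $\delta<1$, we have $N_S(-2)\le N_T(\delta)+1\le S^\gamma+1$. This proves the claim.

*Step 3: a standard Brownian motion $W$ satisfies (10) with probability $p>0$.* The right side of (10) is at most $(A+1)r$, and its slope is at most $-1$ for $r\ge R:=(A+2)/a$. So (10) holds on the intersection of the events

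$$\{W_r>(A+1)r-\tfrac12\ \text{ for all }r\le R\},$$

$$\{W_{R+r}-W_R>-\tfrac12-r\ \text{ for all }r\ge0\}.$$

These events are independent, and each has positive probability.

*Step 4: repeated trials.* The set of ready times is progressively measurable. It is also closed, because $G$ and $K$ are continuous and $t\mapsto N_t(\delta)$ is lower semicontinuous by Fatou's lemma. So the first ready time $T_n$ in $[n,\infty)$ is a stopping time, with $T_n=\infty$ if there is none.

For integers $n$ with $n^\gamma\ge\max(4C^2,1/\delta)$, let $E_n$ be the event that $T_n<\infty$ and (10) holds with $T=T_n$. Since $k$ is $\mathcal F_{T_n}$-measurable, the strong Markov property and the scaling invariance of $B$ give

$$\mathbb P(E_n\mid\mathcal F_{T_n})=p\,\mathbf 1_{\{T_n<\infty\}}.$$

Let $H$ be the event that all $T_n$ are finite. For $n\ge m$, with $m$ large,

$$\mathbb P\Bigl(\bigcup_{j\ge m}E_j\Bigm|\mathcal F_n\Bigr)\ge\mathbb P(E_n\mid\mathcal F_n)\ge p\,\mathbb P(H\mid\mathcal F_n).$$

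Let $n\to\infty$. Lévy's zero–one law gives $H\subseteq\bigcup_{j\ge m}E_j$ almost surely. Thus, almost surely on $H$, infinitely many $E_j$ occur. By Step 2, each such $E_j$ yields a lead time $S\ge j$. ∎

## 5. Proof of the theorem

By Lemmas 3, 4 and 2, almost surely

$$\limsup_{t\to\infty}X_t>-\infty\quad\Longrightarrow\quad X_t/t^\alpha\to c_0.$$

Applying this to $-X$, which solves (1) with $-B$ in place of $B$, we get almost surely

$$\liminf_{t\to\infty}X_t<\infty\quad\Longrightarrow\quad X_t/t^\alpha\to-c_0.$$

Every path satisfies at least one of the two hypotheses. So $X_t/t^\alpha$ converges almost surely to $c_0$ or to $-c_0$. Since $X$ and $-X$ have the same law, each limit has probability $1/2$. ∎
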